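\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sm}{\mathbb S}
\newcommand{\Bm}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

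\title{Half-integer bulk invariants and interface indices\\ for Dirac operators in a mobility gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study unregularized systems of Dirac equations on $\R^d$, $d\ge2$, with a Lipschitz vector potential and an arbitrary bounded matrix potential, assumed chiral when $d$ is odd. No spectral gap is required. When the Fermi projection is localized, averages of the Kubo--Chern density converge to half the topological charge of the Dirac cones plus a Fredholm index. For ergodic potentials this holds under a Sobolev condition whose exponent is optimal. We then prove a bulk-interface correspondence in a mobility gap, in every dimension and for curved interfaces and junctions. The interface index counts the zero modes of a domain wall operator that need not be Fredholm. As an application, the two-dimensional massless Dirac operator with a bounded scalar potential has a localized Fermi projection at no energy.
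\end{abstract}

\section{Introduction}

A topological insulator carries an invariant that cannot change while the material remains insulating, and a jump of this invariant across an interface forces transport along it. Systems of Dirac equations are the standard continuous models of this effect. In \cite{B19}, Bal assigned Fredholm indices to bulk and interface Dirac Hamiltonians in every dimension. He showed that the interface index is the difference of two bulk indices, and that these indices are unaffected by perturbations vanishing at infinity. The bulk index, equal to $\frac12(\sign m+\sign\eta)$, is defined after a term $\eta\Delta$ has been added to the mass $m$. Without that term, the usual construction does not yield a Fredholm operator, and the Chern integral of the constant-coefficient model is $\frac12\sign m$.

This paper removes the regularization, the decay of the perturbation and the spectral gap. We obtain three results.
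\begin{enumerate}
\item For a system of $J$ Dirac cones in a bounded measurable potential, the real-space Chern number exists and belongs to $\frac J2+\Z$ whenever the Fermi projection is localized (Theorem \ref{thm:bulk}). No homogeneity is assumed. For ergodic potentials, one derivative in $L^d$ suffices, and the exponent $d$ cannot be lowered (Theorem \ref{thm:erg}).
\item The bulk-interface correspondence holds in every dimension $d\ge2$ when the bulks have only a mobility gap (Theorem \ref{thm:int}). Any finite number of bulks may meet along curved interfaces.
\item For every bounded real function $v$ on $\R^2$, the operator $D\cdot\sigma+v$ has no interval of dynamical localization. If $v$ is ergodic, the second moment of the Fermi projection is infinite at every energy (Theorem \ref{thm:deloc}).
\end{enumerate}
In dimension two, the first and third statements are predictions of the physics literature; see \cite{LFSG,NKR}.

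Much has been proved since \cite{B19} for bulks with a spectral gap. Regularization can be avoided by using differences of bulk invariants \cite{B22,KS}. Elliptic operators with smooth symbols are classified in all dimensions in \cite{B23} by adding domain walls, which produces an operator of Callias type \cite{Ca}. We use an operator of the same kind. Non-integer Kubo invariants of constant-coefficient bulks in constant magnetic fields enter the two-dimensional correspondence of \cite{B26}. Curved interfaces are treated in \cite{DZ} for $d=2$ and in \cite{MS} for all $d$, where the geometry contributes a Brouwer degree, as it does here.

In a mobility gap, the integer quantization of bulk invariants goes back to \cite{BES}; see \cite{GKS,PSB,BR,SBS} for continuous and higher-dimensional models. These results require a Fermi projection that is locally compact up to a constant matrix, which fails for first-order Dirac operators. Bulk-edge identities in a mobility gap are known for $d=2$ \cite{EGS,Ta,BSS,BY} and for chiral chains \cite{GS}. In general dimension, Stoiber \cite{St} proved delocalization at interfaces between lattice models with different strong invariants. To our knowledge, no identity between strong bulk invariants and an interface index was known in a mobility gap for $d\ge3$.

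Several ingredients of the proofs are borrowed. The regularization is replaced by a Foldy--Wouthuysen rotation \cite{FW,Th}. The resulting index is computed from the trace formula and the geometric identity of \cite{ASS,BES,PSB}, averaged over the position of the flux as in \cite{EGS}. The ergodic case uses a Besov estimate of the type developed in \cite{SBS}. The main new step in the interface problem is a parametrix that measures energies on a position-dependent scale. This scale is of order one near the interface, and polynomially small where the domain wall vanishes.

Two limitations should be noted. The domain wall must vanish to infinite order at its zeros, in the sense of (W1) below. Also, our interface invariant is a count of zero modes, and we do not identify it with a regularized current such as that of \cite{EGS}.

Section \ref{sec:model} describes the models and section \ref{sec:local} collects local estimates. The bulk and interface indices are analyzed in sections \ref{sec:bulk} and \ref{sec:int}, and consequences are drawn in section \ref{sec:stab}. The appendices contain facts on Fredholm operators, a geometric identity, and criteria for localization.

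\section{Dirac models and localization}\label{sec:model}

Let $d\ge2$, and let $\gamma_1,\dots,\gamma_d,\beta$ be anticommuting Hermitian involutions of size $2^{\lceil d/2\rceil}$. For odd $d$, the chiral matrix $\Gamma$ is a further Hermitian involution anticommuting with all of them. For even $d$ we set $\Gamma=I$. Given invertible real $d\times d$ matrices $M_1,\dots,M_J$, put
\[
 \alpha\cdot\xi=\bigoplus_{j=1}^J(M_j\xi)\cdot\gamma,\qquad \kappa=\sum_{j=1}^J\sign\det M_j ,
\]
and let $\beta$ and $\Gamma$ act diagonally on the direct sum. With $D=-i\nabla$, our Hamiltonians are
\begin{equation}\label{eq:H}
 H=H_0+V(x),\qquad H_0=\alpha\cdot(D-A(x)).
\end{equation}
Here $A:\R^d\to\R^d$ is globally Lipschitz, which allows constant magnetic fields. The matrix $V$ is bounded, measurable and Hermitian, and may couple the cones. Such operators are essentially self-adjoint on $C_c^\infty$ and have finite speed of propagation \cite{Th}. For $E\in\R$, define
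\[
 P=1_{(-\infty,E)}(H),\qquad F=I-2P,\qquad G(\mu)=(H-E-i\mu)^{-1}.
\]
When $d$ is odd we always take $E=0$ and $V\Gamma=-\Gamma V$, and we assume that $0$ is not an eigenvalue of the bulk Hamiltonians. Thus $\Gamma F=(-1)^dF\Gamma$ in all cases. In proofs at a fixed energy, we absorb $E$ into $V$.

Let $\chi_a$ be the indicator of the cube $a+[0,1)^d$, $a\in\Z^d$. The \emph{blocks} of an operator $T$ are $T_{ab}=\chi_aT\chi_b$. We write $\av x=(1+|x|^2)^{1/2}$. Each of the following hypotheses asks for one $\nu\ge0$ such that the bound holds for all $N$:
\begin{align}
 \|F_{ab}\|&\le C_N\av b^\nu\av{a-b}^{-N},\tag{P}\\
 \sup_{0<|\mu|\le1}\|G(\mu)_{ab}\|&\le C_N\av b^\nu\av{a-b}^{-N},\tag{G}\\
 \sup_{|h|\le1}\|((h1_\Delta)(H))_{ab}\|&\le C_N\av b^\nu\av{a-b}^{-N}.\tag{D}
\end{align}
In (D), $\Delta$ is a bounded open interval and $h$ runs over Borel functions. This is the usual deterministic form of dynamical localization, or of a mobility gap; compare \cite{EGS,BY}. Localization near band edges for random Dirac operators is studied in \cite{BCZ}. The next statement is proved in Appendix \ref{app:loc}.

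\begin{proposition}\label{prop:loc}
(a) If $E$ is not in the spectrum of $H$, then (G) holds. Moreover, (G) implies (P).

(b) If (D) holds, then (P) holds at every $E\in\Delta$ and (G) holds at almost every $E\in\Delta$.

(c) If $V$ is random and $\sup_{0<|\mu|\le1}\E\|G(\mu)_{ab}\|^t\le C_N\av{a-b}^{-N}$ for some $t\in(0,1)$ and all $N$, then (G) holds almost surely.
\end{proposition}

Indices are defined with a second set of anticommuting Hermitian involutions $c_1,\dots,c_d$, of size $2^{\lfloor d/2\rfloor}$. They act on an additional tensor factor and so commute with all of the above. For even $d$, $c_*$ is a further Hermitian involution anticommuting with the $c_j$; for odd $d$, $c_*=I$. The two possible values of $\tr(c_*c_1\cdots c_d)$ define two orientations, and we fix one after Proposition \ref{prop:trans}.

If $T$ anticommutes with a grading, we write $T^+$ for its restriction to the $+1$ eigenspace, with values in the $-1$ eigenspace, and $T^-$ for the other restriction. The \emph{graded index} of $T$ is the index of $T^+$. The notation $S\equiv T$ means that $S-T$ is compact. We call $T$ \emph{locally compact} if all $\chi_aT$ and $T\chi_a$ are compact.

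\section{Local estimates}\label{sec:local}

We denote by $\|\cdot\|_p$ the norm of the Schatten class $\cI_p$, a quasi-norm when $p<1$.

\begin{lemma}\label{lem:res}
Let $G=(H-i\mu)^{-1}$, and let $\delta>0$ be the distance from $i\mu$ to the spectrum of $H$. Then for measurable sets $U,U'$,
\begin{equation}\label{eq:CT}
 \|1_UG1_{U'}\|\le2\delta^{-1}e^{-c\delta\dist(U,U')}.
\end{equation}
Let $T$ be a product of $k$ such resolvents, each with $\delta\ge\av\mu/2$, and of bounded multiplication operators. Then
\begin{equation}\label{eq:prod}
 \|T_{ab}\|_p\le C\av\mu^{d/p-k}e^{-c|a-b|},\qquad p>d/k .
\end{equation}
The constants depend on $A$ and $V$ only through upper bounds for $\|\nabla A\|_\infty$ and $\|V\|_\infty$.
\end{lemma}
\begin{proof}
For $\zeta$ bounded and Lipschitz, $e^\zeta He^{-\zeta}=H+i\alpha\cdot\nabla\zeta$. If $|\alpha\cdot\nabla\zeta|\le\delta/2$, then $G_\zeta=e^\zeta Ge^{-\zeta}$ has norm at most $2/\delta$. This gives the Combes--Thomas bound \eqref{eq:CT}.

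Now let $\delta\ge\av\mu/2$ and $|\alpha\cdot\nabla\zeta|\le\frac14$, and let $\tilde\chi$ be a smooth cutoff around the cube $a$. Since $A-A(a)$ is bounded on the support of $\tilde\chi$, the operator $(\alpha\cdot D-i\av\mu)e^{-iA(a)\cdot x}\tilde\chi G_\zeta$ is bounded uniformly in $a$ and $\mu$. The inequality $\|u(x)v(D)\|_p\le C\|u\|_{L^p}\|v\|_{L^p}$, valid for $p\ge2$ \cite[Theorem 4.1]{Si}, then gives $\|\chi_aG_\zeta\|_p\le C\av\mu^{d/p-1}$ for $p>d$. This proves \eqref{eq:prod} for $k=1$. H\"older's inequality and summation over intermediate cubes give the general case.
\end{proof}

In particular, bounded functions of $H$ that vanish at infinity are locally compact. Let $\cS=\bigcap_k\av x^{-k}L^2$. For $m\ge0$, let $\cE^m$ be the set of operators on $\cS$ such that
\[
 \|T_{ab}\|_p\le C_{p,\eps,N}\av b^\eps\av{a-b}^{-N}
\]
for all $\eps>0$, all $N$, and all $p\ge1$ with $p>d/m$ (only $p=\infty$ if $m=0$). Membership is called \emph{uniform} if $\eps=0$ is allowed. H\"older's inequality gives $\cE^m\cE^{m'}\subset\cE^{m+m'}$, and the blocks are trace-class when $m>d$.

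By interpolation, a bounded operator satisfying an estimate of the form (P) lies in $\cE^0$. It lies in $\cE^m$ if, in addition, $\sup_{a,b}\|T_{ab}\|_p<\infty$ for all $p>d/m$. We also note that $\|[T,\zeta]_{ab}\|_p$ is at most $2\|T_{ab}\|_p$ times the oscillation of the function $\zeta$ on the union of the two cubes. Hence the derivations
\[
 \partial_jT=-i[x_j,T]
\]
preserve each $\cE^m$. On Fourier multipliers they act as $\partial/\partial\xi_j$. We set $\Psi^m=\{T\in\cE^m:\partial_jT\in\cE^{m+1}\text{ for all }j\}$, so that $\Psi^m\Psi^{m'}\subset\Psi^{m+m'}$.

The reference operators and the Foldy--Wouthuysen rotation are
\[
 F[m]=\sign(H_0+m\beta),\qquad F_0=F[1],\qquad W_t=\exp\big(\tfrac t2\beta\arctan H_0\big),\qquad W=W_1 .
\]
Since $\beta$ anticommutes with $H_0$, we have $(H_0+m\beta)^2=H_0^2+m^2$, and $W_t$ is unitary and commutes with $\Gamma$. Moreover $F_0=\beta e^{\beta\arctan H_0}$, so that
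\begin{equation}\label{eq:FW}
 WF_0W^*=\beta .
\end{equation}
Finally, let $\varphi(\lambda)=\frac2\pi\big(\arctan\lambda+\frac{\lambda}{1+\lambda^2}\big)$. This function satisfies $|\sign\lambda-\varphi(\lambda)|\le C\av\lambda^{-3}$.

\begin{lemma}\label{lem:calc}
(i) If $h\in C[-\infty,\infty]$ and $\zeta$ is bounded and Lipschitz with $\nabla\zeta\to0$ at infinity, then $[h(H),\zeta]$ is compact. For two Hamiltonians \eqref{eq:H}, $\arctan H-\arctan H'$ is locally compact.

(ii) The operators $\arctan H$, $W_t$, $\partial_tW_t$ and $F_0$ belong to $\Psi^0$ uniformly.

(iii) $\varphi(H)-F_0\in\Psi^1$ uniformly. Under (P), $F-F_0\in\Psi^1$.
\end{lemma}
\begin{proof}
For $s\ge0$ we have, as a strong principal value,
\begin{equation}\label{eq:atan}
 \arctan(H/s)=\frac12\int_{|\mu|>s}G(\mu)\,d\mu ,
\end{equation}
where the left side means $\frac\pi2\sign H$ if $s=0$. The operators $[G,\zeta]=iG(\alpha\cdot\nabla\zeta)G$ and $(G-G')\chi_b=G(H'-H)G'\chi_b$ are compact, with norms $O(\mu^{-2})$. In the second, the linear growth of $H'-H$ is absorbed by the decay in \eqref{eq:prod}. This proves (i), because $\arctan$ generates $C[-\infty,\infty]$.

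By \eqref{eq:CT}, \eqref{eq:prod} and $\partial_jG=-G\alpha_jG$, we have $\arctan H\in\Psi^0$ uniformly. For $N>d$, the operators with $\sup\av{a-b}^N\|T_{ab}\|<\infty$ form a Banach algebra, so $W_t\in\cE^0$ uniformly. Duhamel's formula gives $\partial_jW_t\in\cE^1$. With \eqref{eq:FW}, this proves (ii).

Let $H'=H_0+\beta$. Then $\varphi(H)-\varphi(H')$ is the integral of $G(\beta-V)G'$ against the measure $\frac1\pi(1_{|\mu|>1}d\mu+\delta_1+\delta_{-1})$. By \eqref{eq:prod} with $k=2$ and $k=3$, it lies in $\Psi^1$ uniformly. Next, $|F-\varphi(H)|\le C|H+i|^{-3}$, so the blocks of $F-\varphi(H)$ are bounded in $\cI_p$ for $p>d/3$. Under (P), interpolation gives $F-\varphi(H)\in\cE^3\subset\Psi^1$. The same holds uniformly for $F_0-\varphi(H')$, and (iii) follows.
\end{proof}

\section{Bulk index}\label{sec:bulk}

We use exterior forms with operator coefficients and the differential $\dd T=\sum_j\partial_jT\,\dd\xi_j$, and we identify a $d$-form with its coefficient. The Kubo--Chern density of $F$ is
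\begin{equation}\label{eq:Omega}
 \Omega(F)=C_d\,\Gamma F(\dd F)^d,\qquad C_d=\frac{(2\pi)^d}{d!\,|\Sm^d|\,\tr(\Gamma\beta\gamma_1\cdots\gamma_d)},
\end{equation}
where the last trace is that of a single cone. For $d=2$ and the Pauli matrices, $\Omega(F)=\frac\pi{4i}F[\partial_1F,\partial_2F]$. Let $w$ be Lipschitz and compactly supported with $\int w=1$, and put
\[
 w_R=R^{-d}w(\cdot/R),\qquad \cT_RT=\sum_a\Tr(w_RT_{aa}).
\]

We next define an integer. Let $Q=\beta+K$ be a self-adjoint involution with $\Gamma Q=(-1)^dQ\Gamma$. Let $X_y$ be multiplication by $c\cdot(x-y)/|x-y|$, and assume that $K$ is locally compact and that $[K,X_0]$ is compact. Set
\[
 (S,S')=(Q,X_y)\ \text{ for even }d,\qquad (S,S')=(X_y,Q)\ \text{ for odd }d,\qquad \Pi=\tfrac12(I+S).
\]
The grading $\Xi=\Gamma c_*$ commutes with $S$ and anticommutes with $S'$. The operator
\begin{equation}\label{eq:defect}
 \Pi-(\Pi S'\Pi)^2=-\tfrac14\Pi[K,X_y]^2
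\end{equation}
is compact and norm-continuous in $y$. We let $\Ind(Q)$ be the graded index of $\Pi S'\Pi$ on the range of $\Pi$. By Lemma \ref{lem:A1}, it does not depend on $y$. This is the pairing of \cite{ASS,PSB,B19}; we apply it to $WFW^*$ rather than to $F$.

\begin{theorem}\label{thm:bulk}
Assume (P). Then the diagonal blocks of $\Omega(F)$ are trace-class, $\Ind(WFW^*)$ is defined, and for every $\eps>0$, as $R\to\infty$,
\[
 \cT_R\,\Omega(F)=\Ch(H,E)+O(R^{\eps-1}),\qquad\text{where}\quad \Ch(H,E):=\frac\kappa2+\Ind(WFW^*).
\]
\end{theorem}

We first express the index through $\Omega(WFW^*)$. We then undo the rotation and evaluate the contribution of $F_0$.

\subsection{The index as an averaged density}

\begin{lemma}\label{lem:tr}
(a) If $S\in\cE^m$ and $T\in\cE^{m'}$ with $m+m'>d$, then $\cT_R[S,T]=O(R^{\eps-1})$.

(b) Let $Y$ be a $(d-1)$-form with $Y_{aa}\in\cI_p$ for some $p<\frac d{d-1}$ and $(\dd Y)_{aa}\in\cI_1$. Then $\Tr(u\,(\dd Y)_{aa})=0$ for every bounded function $u$.
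\end{lemma}
\begin{proof}
We have $\cT_R[S,T]=\sum_{a,b}\Tr([w_R,S]_{ab}T_{ba})$. The terms vanish unless $a$ or $b$ is $O(R)$, and $|\nabla w_R|\le CR^{-d-1}$. This gives (a).

For (b), write $u(\dd Y)_{aa}=\sum_j[x_j,Y_j]$ with $Y_j\in\cI_p$. Let $\Pi_n$ project onto the functions that are constant on the subcubes of side $1/n$ of the cube $a$. Then $[\Pi_n,x_j]$ has rank $O(n^d)$ and norm $O(1/n)$, so it tends to $0$ in $\cI_q$ for $q>d$. Hence $\Tr\Pi_n[x_j,Y_j]=\Tr[\Pi_n,x_j]Y_j\to0$, while $\Pi_n\to\chi_a$ strongly.
\end{proof}

\begin{lemma}\label{lem:tau}
For a suitable sign depending only on $d$, the functional
\[
 \tau_y(K_0,\dots,K_d)=\pm2^{-d-2}\Tr\Xi X_y[X_y,K_0]\cdots[X_y,K_d]
\]
satisfies $\Ind(Q)=\tau_y(K,\dots,K)$ whenever $[K,X_y]\in\cI_{d+1}$. Let $K_0,\dots,K_d\in\cI_{d+1}$ act trivially on the factor carrying the $c_j$ and be supported in a ball of center $a$ and radius $\ell\ge1$. Then
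\begin{align}
 |\tau_y(K_0,\dots,K_d)|&\le C\ell^{d+1}\av{y-a}^{-d-1}\textstyle\prod_i\|K_i\|_{d+1},\label{eq:taubd}\\
 \int_{\R^d}\tau_y(K_0,\dots,K_d)\,dy&=\varsigma\,C_d\Tr\Gamma K_0\,\dd K_1\cdots\dd K_d .\label{eq:tauint}
\end{align}
The constant $\varsigma$ has modulus one and changes sign with the orientation.
\end{lemma}
\begin{proof}
The commutator $Z=[S,S']$ anticommutes with $S$, $S'$ and $\Xi$. Let $n=\lfloor d/2\rfloor+1$. Conjugation by $S'$ shows that $\Tr\Xi Z^{2n}=0$. Fedosov's formula (Appendix \ref{app:F}) and \eqref{eq:defect} therefore give
\[
 \Ind(Q)=\tfrac12(-\tfrac14)^n\Tr\Xi SZ^{2n}.
\]
For odd $d$ this is the first claim. For even $d$, use $SZ=S'-SS'S$ and cyclicity to get $\Tr\Xi SZ^{d+2}=2\Tr\Xi S'Z^{d+1}$.

The oscillation of $X_y$ on the ball is at most $C\ell/\av{y-a}$, which proves \eqref{eq:taubd}. By density, we may then assume in \eqref{eq:tauint} that the $K_i$ have finite rank and bounded kernels. From $X_y[X_y,K_0]=K_0-X_yK_0X_y$ and cyclicity,
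\[
 \tau_y=\pm2^{-d-1}\Tr\Xi K_0[X_y,K_1]\cdots[X_y,K_d].
\]
Write this trace as an integral of kernels. We have $\tr\big(c_*\prod_{i=1}^d v_i\cdot c\big)=\tr(c_*c_1\cdots c_d)\det(v_1,\dots,v_d)$, and Lemma \ref{lem:geom} performs the integration in $y$. We obtain \eqref{eq:tauint} with
\[
 \varsigma C_d=\pm2^{-d-1}i^d\,|\Bm^d|\tr(c_*c_1\cdots c_d),
\]
where $\Bm^d$ is the unit ball. The identity $d!\,|\Sm^d|\,|\Bm^d|=2(2\pi)^d$ gives $|\varsigma|=1$.
\end{proof}

From now on $Q=WFW^*$. By \eqref{eq:FW} and Lemma \ref{lem:calc}, (P) implies $K=W(F-F_0)W^*\in\Psi^1$.

\begin{proposition}\label{prop:avg}
Under (P), $[K,X_y]\in\cI_{d+1}$ and $\Ind(Q)=\varsigma\,\cT_R\Omega(Q)+O(R^{\eps-1})$.
\end{proposition}
\begin{proof}
For fixed $y$, $\|[K,X_y]_{ab}\|_{d+1}\le C\av b^{\eps-1}\av{a-b}^{-N}$. The $(d+1)$st powers of these norms add along each diagonal on which $a-b$ is constant. Hence $[K,X_y]\in\cI_{d+1}$.

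For $\mathbf a=(a_0,\dots,a_d)$, put $\tau_y(\mathbf a)=\tau_y(K_{a_0a_1},\dots,K_{a_da_0})$. By \eqref{eq:taubd},
\[
 \sum_{a_1,\dots,a_d}|\tau_y(\mathbf a)|\le C\av{a_0}^\eps\av{y-a_0}^{-d-1}.
\]
Since the index is independent of $y$, it equals $\sum_{\mathbf a}\int w_R(y)\tau_y(\mathbf a)\,dy$. Replacing $w_R(y)$ by $w_R(a_0)$ produces an error at most
\[
 C\int\sum_a\av a^\eps\frac{|w_R(a+z)-w_R(a)|}{\av z^{d+1}}\,dz\le C\int\frac{(R+|z|)^\eps\min(1,|z|/R)}{\av z^{d+1}}\,dz\le CR^{2\eps-1}.
\]
We now apply \eqref{eq:tauint}, and replace $w_R(a_0)$ by $w_R(x)$ on the cube $a_0$ at a cost $O(R^{\eps-1})$. This gives $\Ind(Q)=\varsigma C_d\cT_R(\Gamma K(\dd K)^d)+O(R^{2\eps-1})$. Finally,
\begin{equation}\label{eq:exact}
 \Gamma Q(\dd Q)^d-\Gamma K(\dd K)^d=\dd\big(\Gamma\beta K(\dd K)^{d-1}\big),
\end{equation}
and $\cT_R$ vanishes on this form by Lemma \ref{lem:tr}(b).
\end{proof}

\subsection{Removing the rotation}

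Power counting places $\Omega(F)$ only in $\cE^d$, whose blocks need not be trace-class. The difference $\Omega(F)-\Omega(F_0)$, however, lies in $\cE^{d+1}$ by Lemma \ref{lem:calc}.

\begin{proposition}\label{prop:trans}
Under (P), $\Ind(WFW^*)=\varsigma\,\cT_R\big(\Omega(F)-\Omega(F_0)\big)+O(R^{\eps-1})$.
\end{proposition}
\begin{proof}
Let $Q_t=W_tFW_t^*$, with a dot denoting $\partial_t$, and put
\[
 Y=\sum_{k=0}^{d-1}(-1)^k\,\Gamma Q_t(\dd Q_t)^k\dot Q_t(\dd Q_t)^{d-1-k}.
\]
By the Leibniz rule, $\partial_t(\Gamma Q_t(\dd Q_t)^d)-\dd Y$ is a linear combination $Z'$ of the forms $\Gamma(\dd Q_t)^k\dot Q_t(\dd Q_t)^{d-k}$. Both $\dd Q_t$ and $\dot Q_t$ anticommute with $Q_t$, and $\Gamma Q_t=(-1)^dQ_t\Gamma$. So $Z'$ anticommutes with $Q_t$, and $Z'=[Q_t,Z]$ with $Z=\frac12Q_tZ'$.

Let $Q_t^0$, $Y^0$, $Z^0$ be the same expressions for $F_0$. Subtracting,
\begin{equation}\label{eq:trans}
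 C_d^{-1}\partial_t\big(\Omega(Q_t)-\Omega(Q^0_t)\big)=\dd(Y-Y^0)+[Q_t,Z-Z^0]+[Q_t-Q_t^0,Z^0].
\end{equation}
The operators $Q_t^0$ and $\dot Q_t^0$ are in $\Psi^0$, while $Q_t-Q_t^0$ and its $t$-derivative are in $\Psi^1$, with bounds independent of $t\in[0,1]$. Hence $Y-Y^0$ and $Z^0$ are in $\cE^d$, and $\dd(Y-Y^0)$ and $Z-Z^0$ are in $\cE^{d+1}$. By Lemma \ref{lem:tr}, $\cT_R$ of \eqref{eq:trans} is $O(R^{\eps-1})$. Integrate in $t$, note that $\Omega(Q_1^0)=\Omega(\beta)=0$, and apply Proposition \ref{prop:avg}.
\end{proof}

Consider the case $A=0$, $J=1$, $M_1=I$. The symbol of $F_0$ is $h\cdot(\beta,\gamma)$ with $h=(1,\xi)/\av\xi\in\Sm^d$. The symbol of $\Omega(F_0)$ is the pull-back by $h$ of a smooth $d$-form on $\Sm^d$. It is therefore a bounded multiple of $\det(h,\partial_1h,\dots,\partial_dh)=\av\xi^{-d-1}$, and by \eqref{eq:Omega} its matrix trace is $(2\pi)^d|\Sm^d|^{-1}\av\xi^{-d-1}$. As the symbol is integrable, the diagonal blocks are trace-class. Since $h$ covers a hemisphere, $\cT_R\Omega(F_0)=\frac12$. For general $M_j$ and $A=0$, a change of variables gives $\cT_R\Omega(F_0)=\frac\kappa2$.

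For any $A$ we have $F[-m]=-\beta F[m]\beta$, and therefore
\begin{equation}\label{eq:flip}
 \Omega(F[-m])=-\beta\,\Omega(F[m])\,\beta .
\end{equation}
For one free cone and $F=F[-1]$, Proposition \ref{prop:trans} thus shows that $-\varsigma$ is an integer. So $\varsigma=\pm1$, and \emph{we fix the orientation for which $\varsigma=1$}. Theorem \ref{thm:bulk} now follows from Proposition \ref{prop:trans} and the next statement.

\begin{proposition}\label{prop:ref}
For every Lipschitz $A$ and every $m\ne0$, the diagonal blocks of $\Omega(F[m])$ are trace-class, and $\cT_R\Omega(F[m])=\frac\kappa2\sign m+O(R^{\eps-1})$.
\end{proposition}
\begin{proof}
Let $\Lambda=\|\nabla A\|_\infty$. After a translation and a gauge transformation, a given cube is the cube $0$ and $|A(x)|\le\Lambda|x|$. Let $F_{00}$ be the reference operator for $A=0$. By \eqref{eq:atan},
\[
 F_0-F_{00}=\frac1\pi\int_\R(H_0+\beta-i\mu)^{-1}(\alpha\cdot A)(\alpha\cdot D+\beta-i\mu)^{-1}d\mu .
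\]
By Lemma \ref{lem:res}, the blocks of this difference in $\cI_p$ for $p>d$, and those of its first derivatives in $\cI_p$ for $p>d/2$, are bounded by $C\Lambda\av be^{-c|a-b|}$. H\"older's inequality gives $\|(\Omega(F_0)-\Omega(F_{00}))_{00}\|_1\le C\Lambda$, where $C$ is independent of the cube and is uniform for $\Lambda\le1$. Since $\Omega(F[m])-\Omega(F_0)\in\cE^{d+1}$, this proves the trace-class property. For a fixed $w\ge0$, it also gives $\limsup_R|\cT_R\Omega(F_0)-\frac\kappa2|\le C\Lambda$.

A dilation by an integer $m$ transforms the pair $(m,\Lambda)$ into $(1,\Lambda/m^2)$. Hence, for large integers $m$,
\[
 \limsup_{R\to\infty}\big|\cT_R\Omega(F[m])-\tfrac\kappa2\big|\le C\Lambda/m^2 .
\]
The family $F[m]$ is norm-continuous for $m>0$, so $\Ind(WF[m]W^*)=\Ind(\beta)=0$. By Proposition \ref{prop:trans}, $\cT_R\Omega(F[m])-\cT_R\Omega(F_0)=O(R^{\eps-1})$ for $m>0$. Letting $m\to\infty$, we get $\cT_R\Omega(F_0)\to\frac\kappa2$ for this $w$.

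Finally, \eqref{eq:flip} and Proposition \ref{prop:trans} give $-2\cT_R\Omega(F_0)=\Ind(WF[-1]W^*)+O(R^{\eps-1})$ for every $w$. This index must be $-\kappa$, and the claim follows.
\end{proof}

\subsection{Ergodic potentials and the optimal hypothesis}

Let $A$ be linear, and let $V$ be a uniformly bounded random field that is stationary and ergodic under $\Z^d$. Random operators that are covariant under magnetic translations carry the trace per unit volume $\cT(T)=\E\Tr T_{00}$. We write $L^p(\cT)$ for the associated noncommutative Lebesgue spaces, in which H\"older's inequality and complex interpolation hold \cite{PX}.

For $1<q<\infty$, we write $\partial T\in L^q(\cT)$ if $\|e^{-ik\cdot x}Te^{ik\cdot x}-T\|_{L^q(\cT)}=O(|k|)$. The derivatives $\partial_jT$ then exist in $L^q(\cT)$ by reflexivity. Summing over diagonals shows that a covariant operator that is uniformly in $\cE^m$ lies in $L^p(\cT)$ for $p>d/m$, $p\ge1$.

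\begin{theorem}\label{thm:erg}
Assume that $\partial(F-F_0)\in L^d(\cT)$. Then $\Omega(F)-\Omega(F_0)\in L^1(\cT)$, the index $\Ind(WFW^*)$ is almost surely defined and constant, and
\[
 \cT(\Omega(F))=\frac\kappa2+\Ind(WFW^*).
\]
\end{theorem}

The exponent is optimal. For $H=\gamma\cdot D$ and $E=0$, the symbol of $F-F_0$ has gradient $O(|\xi|^{-1}\av\xi^{-1})$, so $\partial(F-F_0)\in L^q(\cT)$ for all $q\in(\frac d2,d)$. Yet $\kappa=1$ and $\Omega(F)=0$, because the symbol of $F$ depends only on $\xi/|\xi|$.

\begin{proof}
Let $\rho$ be smooth, supported in the unit ball and equal to $1$ near $0$. Let $T^{(n)}$ be obtained by multiplying the kernel of $T$ by $\rho(2^{-n}(x-x'))$. This is an average of $e^{-ik\cdot x}Te^{ik\cdot x}$ against an approximate identity in $k$. So $T^{(n)}\to T$ boundedly and $*$-strongly, and in each $L^p(\cT)$, $p<\infty$, that contains $T$. Truncation commutes with $\partial_j$.

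\emph{Step 1: integrability.} Write $\varphi=\varphi(H)$. By Lemma \ref{lem:calc} and its proof, $F-F_0\in L^p(\cT)$ for $d<p\le\infty$. Since $|F+\varphi|\ge I$, we may write
\[
 F-\varphi=(I-\varphi^2)(F+\varphi)^{-1}.
\]
Here $I-\varphi^2=F_0^2-\varphi^2$ is uniformly in $\Psi^1$, and $F+\varphi$ is the sum of $F-F_0$ and of an operator that is uniformly in $\Psi^0$. Applying H\"older's inequality to difference quotients, we find that $\partial(F-F_0)\in L^q(\cT)$ for all $q\in(\frac d2,d]$. The operators $Q_t-Q_t^0$ and $\dot Q_t-\dot Q^0_t$ inherit these two properties of $F-F_0$.

\emph{Step 2: removing the rotation.} Consider a product of factors $Q_t^0$, $\dot Q_t^0$, $Q_t-Q_t^0$, $\dot Q_t-\dot Q_t^0$ that contains at least one difference. If $d$ of the factors are differentiated once, the product is in $L^1(\cT)$ by Step 1. If $d-1$ are, it is in $L^p(\cT)$ for all $p>1$ close to $1$. The commutators in \eqref{eq:trans} therefore have zero trace.

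We read the exact forms in \eqref{eq:exact} and \eqref{eq:trans} as their Leibniz expansions. They have zero trace when the differences are truncated, by Lemma \ref{lem:tr}(b), and the expansions converge in $L^1(\cT)$ as the truncation is removed. With Proposition \ref{prop:ref}, we obtain
\begin{equation}\label{eq:erg1}
 \cT(\Omega(F))-\tfrac\kappa2=C_d\,\cT(\Gamma K(\dd K)^d).
\end{equation}

\emph{Step 3: a Besov estimate.} Let $p=d+1$, $K_0=K^{(0)}$ and $K_j=K^{(j)}-K^{(j-1)}$. For $j\ge1$, $2^jK_j$ is obtained by multiplying the kernel of $\partial_lK$ by $m_l(2^{-j}(x-x'))$ and summing over $l$, for fixed $m_l\in C_c^\infty(\R^d\setminus\{0\})$. This family of multipliers maps $L^q(\cT)$ to $\ell^q(L^q(\cT))$ for $q=2$ and $q=\infty$, and hence for $q=d$. Thus
\begin{equation}\label{eq:besov}
 \sum_{j\ge1}2^{jd}\|K_j\|^p_{L^p(\cT)}\le C\|K\|\sum_{j\ge1}\|2^jK_j\|_{L^d(\cT)}^d<\infty .
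\end{equation}

Let $\tilde\E$ denote expectation combined with averaging over $y\in[0,1)^d$. Jensen's inequality gives $\tilde\E\|1_{y+U}T\|_p^p\le|U|\,\|T\|^p_{L^p(\cT)}$ for every measurable set $U$. For $m\in\Z$, let $U_m=\{2^m\le|x-y|<2^{m+1}\}$. Since $K_j$ has range $2^j$, the operator $1_{U_{j+m}}[K_j,X_y]1_{U_{j+n}}$ vanishes unless $\max(m,n)\le3$ or $|m-n|\le1$. Moreover,
\[
 \tilde\E\big\|1_{U_{j+m}}[K_j,X_y]1_{U_{j+n}}\big\|_p^p\le C\,2^{d\min(m,n)}\min(1,2^{-\max(m,n)})^p\;2^{jd}\|K_j\|_{L^p(\cT)}^p .
\]
This is immediate when $\max(m,n)\le3$. Otherwise, cut the annuli into boxes of side $2^j$, on which $X_y$ oscillates by $O(2^{-m})$.

For fixed $(m,n)$, the terms with different $j$ have disjoint supports on both sides, so the $p$th powers of their norms add. The $p$th roots of the prefactors are summable over the allowed pairs $(m,n)$, because $p>d$. By \eqref{eq:besov}, $\tilde\E\|[K,X_y]\|_p^p<\infty$ and $\tilde\E\|[K-K^{(n)},X_y]\|_p^p\to0$.

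\emph{Step 4: the index.} The operator $K$ is locally compact, so $\Ind(Q)$ is almost surely defined by Step 3. It is independent of $y$, hence invariant under translations, and hence almost surely constant. Expanding in blocks and using stationarity and \eqref{eq:tauint}, we get
\[
 \tilde\E\,\tau_y(K^{(n)},\dots,K^{(n)})=C_d\,\cT\big(\Gamma K^{(n)}(\dd K^{(n)})^d\big).
\]
The left side tends to $\Ind(Q)$ by Step 3, and the right side tends to that of \eqref{eq:erg1}.
\end{proof}

\section{Interface index and bulk-interface correspondence}\label{sec:int}

Let $H$ and finitely many bulk Hamiltonians $H_k$, $k\ge1$, be of the form \eqref{eq:H}, with the same $\alpha$. A \emph{domain wall} is a bounded Lipschitz map $f:\R^d\to\R^{d-1}$ with the following properties for some $\theta\in(0,1)$ and $\delta,R_0>0$.
\begin{itemize}
\item[(W1)] $|\nabla f(x)|\le C_M\av x^{-\theta}\big(|f(x)|+\av x^{-M}\big)$ for every $M$.
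\item[(W2)] The set $\{|x|>R_0,\ |f(x)|<\delta\}$ is a disjoint union of open sets $Z_k$. For $y\in Z_k$, the coefficients of $H$ and $H_k$ agree on the ball of center $y$ and radius $\av y^\theta$.
\end{itemize}
Elsewhere, the coefficients of $H$ are unrestricted. Let $\deg_k$ be the Brouwer degree at $0$ of $f$ on $Z_k\cap\{|x|=r\}$, which is independent of $r>R_0$. Writing $x=(x',x_d)$, we orient spheres so that $x\mapsto x'$ has degree $1$ near the north pole.

If $f_0$ is bounded and $|\nabla f_0|\le C\av x^{-\theta'}$ with $\theta'>\theta$, then $f=f_0\exp(-|f_0|^{-2})$ satisfies (W1). To see this, treat separately the points where $|f_0|^{-2}$ is smaller or larger than $(M+1)\log(e\av x)$. This $f$ has the same zeros and degrees as $f_0$. For instance, suppose that $H=H_\pm$ far out in cones around the two halves of the $x_d$ axis. Then we may take $f_0=x'/\av x$, and $\deg_\pm=\pm1$.

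With $f\cdot c=\sum_{j<d}f_jc_j$, define the self-adjoint operator
\[
 L=(H-E)\,c_d+f\cdot c ,
\]
graded by $c_*$ for even $d$ and by $\Gamma c_d$ for odd $d$. For $d=2$, the two operators $L^\pm$ are, up to phases and ordering, $H-E\pm if$. In a mobility gap, bulk states located where $f$ vanishes can place $0$ in the essential spectrum of $L$. Its zero modes can nevertheless be counted.

\begin{theorem}\label{thm:int}
Assume (W1), (W2), and that each $H_k$ satisfies (G) at $E$. Then the kernel of $L$ in $L^2$ is finite-dimensional and contained in $\cS$, and
\[
 \dim\ker L^+-\dim\ker L^-=\sum_k\deg_k\,\Ch(H_k,E).
\]
\end{theorem}

In the example above, the right side is $\Ch(H_+,E)-\Ch(H_-,E)$. For even $d$, Proposition \ref{prop:loc} shows that the theorem applies at almost every energy of a common mobility gap. For odd $d$, it applies almost surely under fractional moment bounds at $E=0$.

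The proof builds a functional calculus at a position-dependent energy scale, uses it to replace $L$ by a Fredholm operator, and computes the index of the latter.

\subsection{A position-dependent energy scale}

Let $\nu$ be an exponent in (G) that is valid for all $k$. Put $M=\nu+1$ and
\[
 s=|f|+\av x^{-M},\qquad g=f/s,\qquad \phi=\max(\tfrac12-|g|,0).
\]
By (W1), the gradients of $\log s$, $g$ and $\phi$ are $O(\av x^{-\theta})$. On the support of $\phi$ we have $s\le2\av x^{-M}$. Hence $\phi=\phi_0+\sum_{k\ge1}\phi_k$, where $\phi_0$ has compact support, $\phi_k$ is supported in $Z_k$, and all gradients are $O(\av x^{-\theta})$.

Choose a smooth partition $\sum_n\psi_n^2=1$ subordinate to balls $\Bm_n$ of centers $y_n$ and radii $\av{y_n}^{\theta/2}$, with bounded overlap and $|\nabla\psi_n|\le C\av{y_n}^{-\theta/2}$. Set $s_n=s(y_n)$, and write $b\sim n$ if the cube $b$ meets $\Bm_n$. There is $M'$ such that, for $b\sim n$ and $x$ in the cube $a$,
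\begin{equation}\label{eq:slow}
 |s(x)/s_n-1|\le C\av b^{-\theta/2}\av{a-b}^{M'}.
\end{equation}
Indeed, use the bound on $\nabla\log s$ if $|a-b|\le\av b^{\theta/2}$, and $s(x)/s_n\le C\av b^M$ otherwise.

\begin{lemma}\label{lem:locres}
Let $G_k(\mu)=(H_k-i\mu)^{-1}$. For all but finitely many $n$ with $y_n\in Z_k$,
\begin{equation}\label{eq:GGk}
 \|(G(\mu)-G_k(\mu))\chi_b\|\le C_N\av b^{-N}\av\mu^{-2},\qquad b\sim n,\quad|\mu|\ge s_n .
\end{equation}
If $h(\lambda)$ is $(\lambda\pm i)^{-1}$ or $\arctan\lambda$, then for all $n$, all $b\sim n$ and all $a$,
\begin{equation}\label{eq:hn}
 \|h(H/s_n)_{ab}\|+\|h(H/s_n)_{ba}\|\le C_{\eps,N}\av b^\eps\av{a-b}^{-N}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\zeta$ be a smooth cutoff supported in the ball of (W2) around $y_n$, and equal to $1$ on the ball of half that radius. Then
\[
 (G-G_k)\chi_b=(\zeta-1)G_k\chi_b-G[H,\zeta]G_k\chi_b .
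\]
Both terms involve $G_k$ between sets at distance at least $\frac14\av b^\theta$, and $\|G\|\le s_n^{-1}\le C\av b^M$. So \eqref{eq:GGk} follows from (G) for $|\mu|\le1$ and from \eqref{eq:CT} for $|\mu|\ge1$.

We claim that $\|G(\mu)_{ab}\|\le C_N\av b^\nu\av{a-b}^{-N}$ for $b\sim n$ and $|\mu|\ge\min(s_n,1)$. For the indices $n$ not covered by \eqref{eq:GGk}, $s_n$ is bounded below and \eqref{eq:CT} applies. For the others, use \eqref{eq:GGk} and (G) when $|a-b|\le\av b^{2M}$. At larger distances, \eqref{eq:CT} gives the bound $C\av b^M\exp(-c|a-b|^{1/2})$. This proves the claim.

By the claim, \eqref{eq:atan} and Lemma \ref{lem:calc}(ii), estimate \eqref{eq:hn} holds with $\nu$ in place of $\eps$. Since $h$ is bounded, interpolation yields any $\eps>0$.
\end{proof}

For $h\in C[-\infty,\infty]$, define
\[
 \Op(h)=\sum_n\psi_n\,h(H/s_n)\,\psi_n,\qquad B=\Op(\arctan).
\]
The operator $B$ is self-adjoint, has norm at most $\frac\pi2$, and anticommutes with $\Gamma$ when $d$ is odd. We denote by $F_k$ the operator $F$ of $H_k$, and by $F_0$ the reference operator of $H$.

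\begin{proposition}\label{prop:Op}
(i) $\Op(h)\equiv(h\circ\tan)(B)$ for all $h\in C[-\infty,\infty]$.

(ii) $[B,\zeta]$ is compact if $\zeta$ is bounded and $\nabla\zeta=O(\av x^{-\theta})$.

(iii) $(B-\frac\pi2F_k)\phi_k$ is compact for every $k\ge0$.
\end{proposition}
\begin{proof}
Let $\iota$ be the isometry $u\mapsto(\psi_nu)_n$ and $\mathbf H=\bigoplus_nH/s_n$, so that $\Op(h)=\iota^*h(\mathbf H)\iota$. The $(n,l)$ entry of $[\arctan\mathbf H,\iota\iota^*]$ is
\[
 [\arctan(H/s_n),\psi_n\psi_l]+\psi_n\psi_l\big(\arctan(H/s_n)-\arctan(H/s_l)\big).
\]
It is compact, and its norm is $O(\av{y_n}^{\eps-\theta/2})$ by \eqref{eq:hn} and the bound on $\nabla\log s$. Each row and column has boundedly many nonzero entries, so the commutator is compact. Hence $\iota\iota^*$ commutes with every $h(\mathbf H)$ modulo compact operators, and $\Op$ is a unital $*$-homomorphism modulo compact operators. This is (i).

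For (ii), note that $\psi_n[\arctan(H/s_n),\zeta]\psi_n$ is compact, and that its norm is at most $\pi$ times the oscillation of $\zeta$ on $\Bm_n$, which tends to $0$.

By Lemma \ref{lem:calc}(i), $B-\frac\pi2F_k$ is locally compact. This proves (iii) for $k=0$. For $k\ge1$, it remains to show that both sums in
\[
 (B-\tfrac\pi2F_k)\phi_k=\sum_n\psi_n\big(\arctan(H/s_n)-\tfrac\pi2F_k\big)\psi_n\phi_k+\tfrac\pi2\sum_n[\psi_n,F_k]\psi_n\phi_k
\]
have tails of small norm. For the second sum this follows from $F_k\in\cE^0$. If $n$ is large and $\psi_n\phi_k\ne0$, then $s\le C\av{y_n}^{-M}$ on $\Bm_n$, and so $\Bm_n\subset Z_k$. By \eqref{eq:atan},
\[
 \big(\arctan(H/s_n)-\tfrac\pi2F_k\big)\psi_n=\frac12\int_{|\mu|>s_n}(G-G_k)\psi_n\,d\mu-\frac12\int_{|\mu|<s_n}G_k\psi_n\,d\mu .
\]
The first integral tends to $0$ by \eqref{eq:GGk}. The second is $O(s_n\av{y_n}^\nu)=O(\av{y_n}^{-1})$ by (G).
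\end{proof}

\subsection{Reduction to a Fredholm operator}

\begin{proposition}\label{prop:red}
The operator
\[
 T=\Big(\sum_{k\ge0}\phi_kF_k\Big)c_d+g\cdot c
\]
is Fredholm. The kernel of $L$ is a finite-dimensional subspace of $\cS$, and $\dim\ker L^+-\dim\ker L^-$ is the graded index of $T$.
\end{proposition}
\begin{proof}
For $0\le t\le1$, let
\[
 T_t=\big((1-t)\sin B+\tfrac{2t}\pi\phi B\big)c_d+\big((1-t)\cos B+t\big)\,g\cdot c .
\]
By Proposition \ref{prop:Op}, $T_1\equiv T$, and $B$ and $g$ commute in the Calkin algebra. Also $(B^2-\frac{\pi^2}4)\phi$ is compact, so $|B|=\frac\pi2$ at all points of their joint spectrum where $|g|<\frac12$. At such points the coefficient of $c_d$ in $T_t$ does not vanish. At the other points, the second term vanishes only if $t=0$ and $\cos B=0$, and then $\sin B\ne0$. Thus every $T_t$ is Fredholm, and $T_0$ and $T$ have the same graded index.

We now construct a parametrix. Let $\cN$ be the class of operators whose blocks are compact and have norms at most $C_N\av b^{-\eps_0}\av{a-b}^{-N}$, for some $\eps_0>0$ and all $N$. These operators are compact. With $r(\lambda)=(\lambda c_d+c_1)^{-1}=(\lambda c_d+c_1)/(1+\lambda^2)$, put
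\[
 \cR=\sum_ns_n^{-1}r(H/s_n)\psi_n^2,\qquad Y=\sum_nr(H/s_n)\psi_n^2 .
\]
By \eqref{eq:hn}, $\cR$ maps $\cS$ into $\cS^1=\{u\in\cS:Hu\in\cS\}$, and $Hc_d\cR=I-c_1Y$ exactly. By \eqref{eq:slow} and \eqref{eq:hn}, both $s\cR-Y$ and $Y-\Op(r)$ belong to $\cN$. With $L_1=Hc_d+sc_1$ and $U=L\cR$, we get
\[
 L_1\cR\in I+\cN,\qquad U\in I+(g\cdot c-c_1)\Op(r)+\cN .
\]
Let $\Sigma=(\sin B)c_d+(\cos B)c_1$, an involution that anticommutes with the grading. By Proposition \ref{prop:Op}(i), $\Op(r)\equiv(\cos B)\Sigma$, and so $U\Sigma\equiv T_0$. Thus $U$ is Fredholm on $L^2$, and its restriction to the $-1$ eigenspace of the grading has the index of $T^+$.

The operators $U-I$ and $L_1\cR-I$ lie in $\cE^0$ and have compact blocks. Conjugation by a power of $\av x$ therefore changes them by elements of $\cN$, and Lemma \ref{lem:A2} applies to $U$ and to $L_1\cR$. Since $\ker L\subset\ker U^*$, the kernel of $L$ is a finite-dimensional subspace of $\cS$.

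The range $L\cS^1$ contains $U\cS=\cS\cap(\ker U^*)^\perp$, so it is the orthogonal complement in $\cS$ of a subspace of $\ker U^*$. As $C_c^\infty\subset\cS^1$ is a core for $L$, that subspace is $\ker L$. The same argument applies to $L_1$. But $\ker L_1=0$, because ${\rm Re}\,\langle u,c_1L_1u\rangle=\langle u,su\rangle$ and $s>0$. Hence $L_1:\cS^1\to\cS$ is bijective.

It follows that $\cR=L_1^{-1}(L_1\cR):\cS\to\cS^1$ has algebraic index $0$ on each eigenspace of the grading. The algebraic index is additive under composition, so $L^+:\cS^1\to\cS$ has the index of $T^+$. By the description of its range, this index is $\dim\ker L^+-\dim\ker L^-$.
\end{proof}

\subsection{Computation of the index}

Let $Q=\beta+K$ be as in section \ref{sec:bulk}, with $K\in\cE^1$. Let $\Phi=(\Phi',\Phi_d):\R^d\to\Sm^{d-1}$ be measurable, with $\nabla\Phi=O(|x|^{-\theta})$ outside a ball, and let $\deg\Phi$ be its degree on large spheres. With $\Phi_d^\pm=\max(\pm\Phi_d,0)$, set
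\[
 T(Q,\Phi)=(\Phi_d^+Q+\Phi_d^-\beta)c_d+\Phi'\cdot c .
\]

\begin{proposition}\label{prop:glue}
The operator $T(Q,\Phi)$ is Fredholm, with graded index $\deg\Phi\cdot\Ind(Q)$.
\end{proposition}
\begin{proof}
Write $T=T(Q,\Phi)$. Each term of $I-T^*T$ and $I-TT^*$ contains a commutator of $K$ with a scalar Lipschitz function of $\Phi$. These commutators are in $\cN$, so $T$ is Fredholm.

Let $\Phi^r$ equal $\Phi$ for $|x|\le r$ and $\Phi(rx/|x|)$ for $|x|\ge r$. The gradient bound holds uniformly in $r$, so the above commutators converge in norm as $r\to\infty$. By Lemma \ref{lem:A1}, we may replace $\Phi$ by $\Phi^r$ with $r$ large.

The multiplication operator $T_\beta=T(\beta,\Phi)$ is an involution, and
\begin{equation}\label{eq:factor}
 T_\beta T=I+T_\beta\Phi_d^+Kc_d .
\end{equation}
Modifying $\Phi$ on a bounded set changes \eqref{eq:factor} by a compact operator. We may thus take $\Phi$ homogeneous of degree $0$. By Hopf's theorem, the index then depends only on $\deg\Phi$; a similar reduction is used in \cite{MS}. If $\Phi$ equals the south pole outside two disjoint closed cones, then \eqref{eq:factor} is, modulo compact operators, the product of the expressions associated with each cone. So the index is additive in the degree, and it suffices to treat $\Phi=x/|x|$.

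\emph{Even dimension.} Replacing $\Phi_d^-\beta$ by $-\Phi_d^-$ in both $T$ and $T_\beta$ leaves \eqref{eq:factor} unchanged. With $\Pi=\frac12(I+Q)$, the modified $T$ is, modulo compact operators,
\[
 \Pi X_0\Pi+(I-\Pi)\big(\Phi'\cdot c-|\Phi_d|c_d\big)(I-\Pi).
\]
The first summand has graded index $\Ind(Q)$. The second has graded index $0$, because $(\Phi',-|\Phi_d|)$ takes values in a hemisphere and is homotopic to a constant.

\emph{Odd dimension.} Identify the eigenspaces of $\Gamma$ through $\beta$, so that $Q=\left(\begin{smallmatrix}0&u^*\\u&0\end{smallmatrix}\right)$ with $u$ unitary. Let $e_\pm=\frac12(I\pm c_d)$ and $\Theta=\Phi'\cdot c+|\Phi_d|c_d$. For a projection-valued function $q$, put $u[q]=uq+I-q$. Then
\[
 T^+=\Phi_d^+(ue_+-u^*e_-)+\Phi_d^-c_d+\Phi'\cdot c .
\]
Treating $u$ as commuting with functions of $\Phi$, this equals $u[e_+]\,\Theta\,u^*[e_-]$ where $\Phi_d\ge0$, and $\Theta$ where $\Phi_d\le0$. Therefore
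\[
 T^+\Theta\equiv u[e_+]\,u^*[q],\qquad q=\tfrac12(I+\Upsilon\cdot c),\qquad \Upsilon=(0,\dots,0,1)-2\Phi_d^+\Phi ,
\]
since $q=\Theta e_-\Theta$ on the upper hemisphere and $q=e_+$ on the lower one.

The only preimage of the south pole under $\Upsilon$ is the north pole, near which $\Upsilon'\approx-2x'$. As $d$ is odd, $\Upsilon$ has degree $-1$ and is homotopic to $-x/|x|$. The operators $\Theta$ and $u[e_+]$ are unitary, so $T^+$ has the index of $u^*[I-\Pi]$, where $\Pi=\frac12(I+X_0)$. Because $u[\Pi]\,u[I-\Pi]\equiv u$, this is the index of $u[\Pi]$, which is $\Ind(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Let $W$ and $W_k$ be the rotations associated with $H$ and $H_k$, and let $Q_k=W_kF_kW_k^*=\beta+K_k$. Denote by $H_{0,k}$ the operator $H_0$ of $H_k$. Then $(\arctan H_0-\arctan H_{0,k})\phi_k$ is locally compact, and it is small at infinity by the argument for \eqref{eq:GGk} with $|\mu|\ge1$. So it is compact. By Lemma \ref{lem:calc}(i) and the exponential series, $(W-W_k)\phi_k$ is compact as well. Since $[F_k,\phi_k]$ is compact by Proposition \ref{prop:Op}, the operator $T$ of Proposition \ref{prop:red} satisfies
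\[
 WTW^*\equiv\Big(\phi\beta+\sum_{k\ge1}\phi_kK_k\Big)c_d+g\cdot c .
\]
Let $\hat T$ be the right side multiplied by $(\phi^2+|g|^2)^{-1/2}$. Let $\Phi_k$ be the normalization of $(g,\phi)$ on $Z_k$ and of $(g,-\phi)$ elsewhere. Counting preimages of the north pole gives $\deg\Phi_k=\deg_k$.

The involution $T_\beta=T(\beta,\Phi_k)$ does not depend on $k$. Since the $\phi_k$, $k\ge1$, have disjoint supports,
\[
 T_\beta\hat T\equiv\prod_kT_\beta\,T(Q_k,\Phi_k).
\]
By Proposition \ref{prop:glue}, the graded index of $T$ is $\sum_k\deg_k\Ind(Q_k)$. A map from a sphere to $\R^{d-1}$ has total degree zero, so $\sum_k\deg_k=0$. We may therefore replace $\Ind(Q_k)$ by $\Ch(H_k,E)$, and Proposition \ref{prop:red} concludes the proof.
\end{proof}

\section{Stability and delocalization}\label{sec:stab}

By Proposition \ref{prop:ref}, $\Ch(H_0+m\beta,0)=\frac\kappa2\sign m$. Since $\Ch-\frac\kappa2$ is a Fredholm index, this value survives any perturbation with $\|V\|_\infty<|m|$, and any perturbation that preserves (P) and changes $F$ by a compact operator. The invariant of \cite{B19} is obtained by adding $\frac\kappa2\sign\eta$, a term that cancels at interfaces. In a mobility gap we have the following stronger stability.

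\begin{corollary}
(a) If $H$ and $H'$ satisfy (G) at $E$ and their coefficients agree far out in an open cone, then $\Ch(H,E)=\Ch(H',E)$.

(b) Let $d$ be even. If (D) holds and the eigenvalues of $H$ in $\Delta$ have finite multiplicity, then $\Ch(H,E)$ is constant on $\Delta$.
\end{corollary}
\begin{proof}
For (a), choose a domain wall with two regions $Z_1,Z_2$ inside the cone, of degrees $1$ and $-1$. Apply Theorem \ref{thm:int} to $H$, first with the bulks $(H,H')$ and then with $(H,H)$.

For (b), the estimates on $K$ are locally uniform in $E$. The operator $1_\Delta(H)W^*\chi_b$ lies in $\cI_{d+1}$, and $F$ has strong one-sided limits in $E$. So the blocks of $K$ have one-sided limits in $\cI_{d+1}$, and we may pass to these limits in $\tau_0(K,\dots,K)$ by dominated convergence. The two limits of $F$ differ by a finite-rank operator, and one of them is $F$ itself. The index is thus continuous in $E$, and hence constant.
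\end{proof}

Part (b) is the analogue of the plateaus of \cite{BES,EGS}. By (a), a Hamiltonian that agrees in two cones with bulks satisfying (G) and having different invariants cannot itself satisfy (G); compare \cite{St}. Our last result has no interface in it, and uses the fact that a half-integer cannot vanish.

\begin{theorem}\label{thm:deloc}
Let $H=D_1\sigma_1+D_2\sigma_2+v(x)$ on $L^2(\R^2;\mathbb C^2)$, with $v$ bounded, measurable and real.

(a) Hypothesis (P) fails at every $E\in\R$. In particular, (D) holds on no interval.

(b) If $v$ is a uniformly bounded $\Z^2$-ergodic random field, then for every $E\in\R$,
\[
 \sum_{|a|\ge3}|a|^2\;\E\,\big\|\chi_a\,1_{(-\infty,E)}(H)\,\chi_0\big\|_2^2=\infty .
\]
\end{theorem}

The weight $|a|^2$ cannot be replaced by a smaller power: for $v=0$ and $E=0$, the kernel of $P$ decays like $|x-x'|^{-2}$.

\begin{proof}
Time reversal, the composition of $i\sigma_2$ with complex conjugation, is antiunitary and commutes with $H$ and with $x$. It maps $\Omega(F)=\frac\pi{4i}F[\partial_1F,\partial_2F]$ to $-\Omega(F)$. Thus $\cT_R\Omega(F)$ and $\cT(\Omega(F))$ have zero real part whenever they are defined. Since $\kappa=1$, Theorem \ref{thm:bulk} gives (a).

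Suppose that the sum in (b) is finite. We claim that $\sum_a\E\|(\partial_j(F-F_0))_{a0}\|_2^2<\infty$. For $|a|\ge3$, this follows from the assumption and the rapid decay of the kernel of $F_0$. The remaining terms are finite by Lemma \ref{lem:calc}(iii) and the bound $|F-\varphi(H)|\le C|H+i|^{-3}$. Hence $\partial(F-F_0)\in L^2(\cT)$, and Theorem \ref{thm:erg} gives $\cT(\Omega(F))\in\frac12+\Z$, a contradiction.
\end{proof}

\appendix
\section{Fredholm operators}\label{app:F}

Fedosov's formula states that if $(I-T^*T)^n$ and $(I-TT^*)^n$ are trace-class, then $T$ is Fredholm and its index is the difference of their traces; see \cite{ASS,B19}.

\begin{lemma}\label{lem:A1}
Let $T_n$ and $T$ act between closed subspaces of a Hilbert space. Suppose that $I-T_n^*T_n$ and $I-T_nT_n^*$, extended by zero, are compact and converge in norm to $I-T^*T$ and $I-TT^*$. Then $T_n$ and $T$ have the same index for large $n$.
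\end{lemma}
\begin{proof}
The nonzero eigenvalues of $T^*T$ and $TT^*$ agree, with multiplicity. So for any $\lambda\in(0,1)$, the index is the number of eigenvalues of $I-T^*T$ above $\lambda$ minus the same number for $I-TT^*$. If $\lambda$ is not an eigenvalue, these numbers are stable under small perturbations.
\end{proof}

\begin{lemma}\label{lem:A2}
Let $U$ be Fredholm on $L^2$, and suppose that $\av x^kU\av x^{-k}-U$ is compact for all $k\in\R$. Then $\ker U$ and $\ker U^*$ are contained in $\cS$, and $U\cS=\cS\cap(\ker U^*)^\perp$.
\end{lemma}
\begin{proof}
On $\av x^{-k}L^2$, the operator $U$ is Fredholm with an index independent of $k$. As $k$ increases, its kernel decreases, while the kernel of $U^*$ in the dual space $\av x^kL^2$ increases. Both are therefore independent of $k$. If $v\in\cS$ is orthogonal to $\ker U^*$, then $Uu=v$ is solvable in every weighted space. The solutions differ by elements of $\ker U\subset\cS$, so they lie in $\cS$.
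\end{proof}

\section{A geometric identity}

The following is a form of Connes' area formula and of its extension to higher dimensions \cite{ASS,PSB}. We include a short proof.

\begin{lemma}\label{lem:geom}
Let $x_1,\dots,x_{d+1}\in\R^d$ and $e_i(y)=(x_i-y)/|x_i-y|$. Then
\[
 \int_{\R^d}\det(e_1-e_2,\dots,e_d-e_{d+1})\,dy=|\Bm^d|\det(x_1-x_2,\dots,x_d-x_{d+1}).
\]
\end{lemma}
\begin{proof}
For large $y$, the columns are $O(|y|^{-1})$, and their components along $y$ are $O(|y|^{-2})$. So the integral converges absolutely. The integrand is the Jacobian of the Lipschitz map with components $u_i(y)=|x_{i+1}-y|-|x_i-y|$. By Stokes' theorem, its integral over $|y|<r$ is the integral of $u_1\,du_2\wedge\dots\wedge du_d$ over $|y|=r$. As $r\to\infty$, $u_i(r\omega)\to\omega\cdot(x_i-x_{i+1})$ in $C^1(\Sm^{d-1})$. Applying Stokes' theorem to this linear map on $\Bm^d$ gives the result.
\end{proof}

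\section{Criteria for localization}\label{app:loc}

\begin{proof}[Proof of Proposition \ref{prop:loc}]
(a) The first claim follows from \eqref{eq:CT}. Under (G), $\mu G(\mu)_{ab}\to0$ as $\mu\to0$, so $E$ is not an eigenvalue. Then $F=\frac2\pi\arctan(H-E)+\frac1\pi\int_{-1}^1G(\mu)\,d\mu$, and (P) follows from Lemma \ref{lem:calc}(ii).

(b) Call a bounded smooth function $h$ \emph{regular} if its derivatives of all positive orders are integrable. Its Fourier transform decays rapidly at infinity, so finite speed of propagation gives $\|h(H)_{ab}\|\le C_N\av{a-b}^{-N}$. For $E\in\Delta$, $F$ is the sum of a regular function of $H$ and of a bounded function of $H$ supported in $\Delta$. This proves (P).

Let $\Delta'\subset\Delta$ be a compact interval, and let $\rho\in C_c^\infty(\Delta;[0,1])$ equal $1$ near $\Delta'$. The functions $(1-\rho(\lambda))/(\lambda-E-i\mu)$ are regular, uniformly for $E\in\Delta'$ and $|\mu|\le1$. It remains to estimate $\rho(H)G(\mu)$.

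Let $(e_i^a)_i$ be an orthonormal basis of the range of $\chi_a$ that diagonalizes $\chi_a1_\Delta(H)\chi_a$, and put $w_i^a=\|1_\Delta(H)e_i^a\|$. By \eqref{eq:prod} with $k>4d$, we have $\sum_i(w_i^a)^{1/4}\le C$. Let $m_{ij}$ be $\rho$ times the spectral measure of $H$ for the pair $(e_i^a,e_j^b)$, and let $\delta_{ab}$ be the left side of (D). The total variation satisfies $\|m_{ij}\|\le\min(w_i^aw_j^b,\delta_{ab})$.

For a finite measure $m$, the maximal Cauchy transform $m^*(E)=\sup_{\mu\ne0}|\int(\lambda-E-i\mu)^{-1}dm(\lambda)|$ obeys the classical weak-type bound $|\{m^*>t\}|\le C\|m\|/t$; see \cite{Ga}. Hence $\int_{\Delta'}(m^*)^{1/2}\le C\|m\|^{1/2}$, and
\[
 \int_{\Delta'}\sup_{\mu\ne0}\|(\rho(H)G(\mu))_{ab}\|^{1/2}\,dE\le C\sum_{i,j}(w_i^aw_j^b\delta_{ab})^{1/4}\le C\delta_{ab}^{1/4}.
\]
Multiply by $\av b^{-\nu/4-d-1}\av{a-b}^N$ and sum over $a$ and $b$. The result is finite for every integer $N$. So (G) holds for almost every $E\in\Delta'$, with exponent $\nu/2+2d+2$.

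(c) The norm $\|G(\mu)\chi_b\|$ increases as $|\mu|$ decreases. By monotone convergence, $\E\sup_\mu\|G(\mu)\chi_b\|^t\le C$. Almost surely, therefore, $\sup_\mu\|G(\mu)\chi_b\|\le C\av b^{\nu_0}$ with $\nu_0=(d+1)/t$. By the resolvent identity, $G(\mu)_{ab}$ is Lipschitz in $\mu$ with constant $C\av a^{\nu_0}\av b^{\nu_0}$.

Given $N$, choose a grid in $0<|\mu|\le1$ of mesh $\av{a-b}^{-N-\nu_0}$. The $t$th moment of the maximum of $\|G(\mu)_{ab}\|$ over this grid still decays faster than any power of $\av{a-b}$. Almost surely, this maximum is at most $C_N\av b^{\nu_0}\av{a-b}^{-N}$. Together with the Lipschitz bound, this gives (G) with $\nu=2\nu_0$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ASS} J.~E. Avron, R. Seiler and B. Simon, \emph{Charge deficiency, charge transport and comparison of dimensions}, Comm. Math. Phys. 159 (1994), 399--422.

\bibitem{B19} G. Bal, \emph{Continuous bulk and interface description of topological insulators}, J. Math. Phys. 60 (2019), 081506.

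\bibitem{B22} G. Bal, \emph{Topological invariants for interface modes}, Comm. Partial Differential Equations 47 (2022), 1636--1679.

\bibitem{B23} G. Bal, \emph{Topological charge conservation for continuous insulators}, J. Math. Phys. 64 (2023), 031508.

\bibitem{B26} G. Bal, \emph{Interface currents of magnetized differential systems: quantization and bulk-interface correspondence}, arXiv:2611.29719.

\bibitem{BCZ} J.-M. Barbaroux, H.~D. Cornean and S. Zalczer, \emph{Localization for gapped Dirac Hamiltonians with random perturbations: application to graphene antidot lattices}, arXiv:1812.01868.

\bibitem{BY} S. Becker and M. Yang, \emph{Don't mind the gap: absolutely continuous edge spectrum in a mobility gap}, arXiv:2609.25000.

\bibitem{BES} J. Bellissard, A. van Elst and H. Schulz-Baldes, \emph{The noncommutative geometry of the quantum Hall effect}, J. Math. Phys. 35 (1994), 5373--5451.

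\bibitem{BSS} A. Bols, J. Schenker and J. Shapiro, \emph{Fredholm homotopies for strongly-disordered 2D insulators}, arXiv:2110.07068.

\bibitem{BR} C. Bourne and A. Rennie, \emph{Chern numbers, localisation and the bulk-edge correspondence for continuous models of topological phases}, Math. Phys. Anal. Geom. 21 (2018), 16.

\bibitem{Ca} C. Callias, \emph{Axial anomalies and index theorems on open spaces}, Comm. Math. Phys. 62 (1978), 213--234.

\bibitem{DZ} A. Drouot and X. Zhu, \emph{The bulk-edge correspondence for curved interfaces}, arXiv:2408.07950.

\bibitem{EGS} A. Elgart, G.~M. Graf and J. Schenker, \emph{Equality of the bulk and edge Hall conductances in a mobility gap}, Comm. Math. Phys. 259 (2005), 185--221.

\bibitem{FW} L.~L. Foldy and S.~A. Wouthuysen, \emph{On the Dirac theory of spin 1/2 particles and its non-relativistic limit}, Phys. Rev. 78 (1950), 29--36.

\bibitem{Ga} J.~B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

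\bibitem{GKS} F. Germinet, A. Klein and J. Schenker, \emph{Quantization of the Hall conductance and delocalization in ergodic Landau Hamiltonians}, arXiv:0812.0392.

\bibitem{GS} G.~M. Graf and J. Shapiro, \emph{The bulk-edge correspondence for disordered chiral chains}, Comm. Math. Phys. 363 (2018), 829--846.

\bibitem{KS} J. Kellendonk and T. Stoiber, \emph{The role of self-adjoint extensions in the bulk-edge correspondence}, arXiv:2510.01368.

\bibitem{LFSG} A.~W.~W. Ludwig, M.~P.~A. Fisher, R. Shankar and G. Grinstein, \emph{Integer quantum Hall transition: an alternative approach and exact results}, Phys. Rev. B 50 (1994), 7526--7552.

\bibitem{MS} A. Martinian and T. Stoiber, \emph{Kubo formulas and bulk-edge correspondence for curved boundaries}, arXiv:2608.29524.

\bibitem{NKR} K. Nomura, M. Koshino and S. Ryu, \emph{Topological delocalization of two-dimensional massless Dirac fermions}, Phys. Rev. Lett. 99 (2007), 146806.

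\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, in Handbook of the Geometry of Banach Spaces, Vol. 2, North-Holland, 2003.

\bibitem{PSB} E. Prodan and H. Schulz-Baldes, \emph{Bulk and Boundary Invariants for Complex Topological Insulators}, Springer, 2016.

\bibitem{SBS} H. Schulz-Baldes and T. Stoiber, \emph{Harmonic analysis in operator algebras and its applications to index theory and topological solid state systems}, arXiv:2206.07781.

\bibitem{Si} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{St} T. Stoiber, \emph{A spectral localizer approach to strong topological invariants in the mobility gap regime}, arXiv:2410.22214.

\bibitem{Ta} A. Taarabt, \emph{Equality of bulk and edge Hall conductances for continuous magnetic random Schr\"odinger operators}, arXiv:1403.7767.

\bibitem{Th} B. Thaller, \emph{The Dirac Equation}, Springer, 1992.

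\end{thebibliography}
\end{document}
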